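\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\frac{d}{d\partial}}

\begin{document}

\title[Short proofs for generalized conformal modules]{Short proofs for finite generalized conformal modules over the Virasoro conformal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B10, 17B68, 17B69}
\keywords{Virasoro conformal algebra, generalized conformal modules, irreducible modules}

\begin{abstract}
Wu and Hong classified the generalized conformal modules over the Virasoro conformal algebra that are free of rank one, gave an irreducibility criterion for a family $V_{a,b,C(\partial)}$ of higher rank, and showed that irreducible modules occur in every finite rank. We prove all three theorems in full, directly from the axioms. The relation $[L_0,L_k]=-kL_k$ replaces the main computations: it determines a rank one action from $L_{-1}$ and $L_0$, and it excludes proper submodules of finite codimension when $a\neq0$. The examples of arbitrary rank then need only a count of degrees in one variable.
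\end{abstract}

\maketitle

\section{Introduction}

Lie conformal algebras, due to Kac \cite{K}, encode the commutators of local fields. The basic example is the Virasoro conformal algebra $Vir=\C[\partial]L$, with $[L_\lambda L]=(\partial+2\lambda)L$. Its annihilation algebra is the Lie algebra $W_1=\bigoplus_{k\geq-1}\C L_k$ of polynomial vector fields in one variable.

In a conformal module over $Vir$, each $L_\lambda v$ is a polynomial in $\lambda$. Cheng and Kac \cite{CK} proved that the finite non-trivial irreducible modules of this kind have rank one over $\C[\partial]$. If power series in $\lambda$ are allowed, one obtains {\bf generalized conformal modules}. Wu and Hong \cite{WH} recently established three main results on those of finite rank.
\begin{enumerate}
\item Every non-trivial module that is free of rank one is given by
\[
L_\lambda v=e^{q(\partial+\lambda)-q(\partial)}(\partial+a\lambda+b)v
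\]
with $a,b\in\C$ and $q\in\C[\partial]$. It is irreducible exactly when $a\neq0$ \cite[Theorem 3.11]{WH}.
\item For $C(\partial)\in\C[\partial]^{n\times n}$ and $\cL=\dd+C(\partial)$, the module $V_{a,b,C(\partial)}=\C[\partial]^n$ with $L_\lambda=(\partial+a\lambda+b)e^{\lambda\cL}$ is irreducible exactly when $a\neq0$ and $\cL$ acts irreducibly on $\C(\partial)^n$ \cite[Theorem 4.17]{WH}.
\item Irreducible modules exist in every finite rank \cite[Theorem 4.27]{WH}.
\end{enumerate}
The $W_1$-version of the classification in (a) was obtained earlier by He, Cai and L\"u \cite[Theorem 4.1]{HCL}. We know that result through the account in \cite{WH} and have not compared our proof with theirs.

The purpose of this paper is to give short proofs of (a), (b) and (c). For the classification, we compare two actions with the same $L_{-1}$ and $L_0$. Their first difference would be a polynomial eigenvector of $x\frac{d}{dx}$ with a negative eigenvalue, so there is none. For irreducibility, the operators $L_{-1}$ and $L_0$ vanish on any finite-dimensional quotient, and the identity $a=L_0-L_{-1}\cL$ then kills the quotient if $a\neq 0$. It remains only to see that nonzero submodules have finite codimension. The table shows what these arguments replace.

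\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|p{7.6cm}|p{5cm}}
 & in \cite{WH} & here\\ \hline
(a) & an auxiliary functional equation, a binomial recursion, and the irreducibility theorem of \cite{CK} & the equation $xh'=-kh$, and Lemma \ref{lem-codim}\\
(b) & a minimal annihilating polynomial, and the expansions of $L_0(pv)$, $L_1(pv)$, $L_2(pv)$ & Lemma \ref{lem-codim}\\
(c) & the criterion (b), a normalization of vectors, and an $n\times n$ determinant & the degree of $L_ku$, and Lemma \ref{lem-codim}
\end{tabular}
\end{center}

The theorems and the modules are those of Wu and Hong. We also keep their choice of $q$ and their passage from submodules to subspaces of $\C(\partial)^n$. The triviality of finite-dimensional $W_1$-modules is classical, and reducing irreducibility to finite-dimensional quotients is a familiar device for modules free over a Cartan subalgebra. The closest other work is that of L\"u and Zhao \cite{LZ} on the Virasoro algebra, discussed in Remark \ref{rmk-LZ}. No result from these papers is used in our proofs. The infinite torsion modules of \cite[Section 5]{WH} are a separate topic and are not treated here.

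Section 2 sets up the modules and proves the lemma on finite codimension. Section 3 proves (a), and Section 4 proves (b) and (c).

Dimensions and codimensions are taken over $\C$ unless otherwise indicated, and ranks over $\C[\partial]$. A prime denotes $\dd$. A polynomial is identified with the operator of multiplication by it.

\section{Preliminaries on generalized conformal modules over $Vir$}

This section rewrites the axioms as operator identities, constructs $V_{a,b,C(\partial)}$, and proves the lemma behind all of the irreducibility statements.

\begin{defi}\cite{K,WH}
A {\bf generalized conformal module} over $Vir$ is a $\C[\partial]$-module $V$ with a $\C$-linear map $L_\lambda:V\to V[[\lambda]]$ such that
\begin{equation}\label{axioms}
L_\lambda\partial=(\partial+\lambda)L_\lambda,\qquad
[L_\lambda,L_\mu]=(\lambda-\mu)L_{\lambda+\mu}.
\end{equation}
The rest of $Vir$ acts by $(f(\partial)L)_\lambda=f(-\lambda)L_\lambda$. The module is {\bf trivial} if $L_\lambda=0$. A {\bf submodule} is a $\C[\partial]$-submodule $X$ with $L_\lambda X\subseteq X[[\lambda]]$.
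\end{defi}

Write $L_\lambda=\sum_{k\geq-1}L_k\frac{\lambda^{k+1}}{(k+1)!}$. An integer subscript will always refer to one of these coefficients. Then \eqref{axioms} is equivalent to
\begin{gather}
[L_{-1},\partial]=0,\qquad [L_k,\partial]=(k+1)L_{k-1}\quad(k\geq0),\label{rel-d}\\
[L_i,L_j]=(i-j)L_{i+j}\quad(i>j\geq-1).\label{rel-W}
\end{gather}
The relations \eqref{rel-W} are those of $W_1$.

Let $n\geq1$, $a,b\in\C$ and $C(\partial)\in\C[\partial]^{n\times n}$. Put $x=\partial+b$ and $\cL=\dd+C(\partial)$.

\begin{pro}\cite{WH}
The formula $L_\lambda=(x+a\lambda)e^{\lambda\cL}$ makes $\C[\partial]^n$ a generalized conformal module, denoted by $V_{a,b,C(\partial)}$.
\end{pro}

\begin{proof}
From $[\cL,\partial]=1$ we get $e^{\lambda\cL}\partial=(\partial+\lambda)e^{\lambda\cL}$. This gives the first axiom, and also $L_\lambda L_\mu=(x+a\lambda)(x+a\mu+\lambda)e^{(\lambda+\mu)\cL}$. Hence
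\[
[L_\lambda,L_\mu]=\bigl(\lambda(x+a\lambda)-\mu(x+a\mu)\bigr)e^{(\lambda+\mu)\cL}=(\lambda-\mu)L_{\lambda+\mu}.\qedhere
\]
\end{proof}

The coefficients of this action are
\begin{equation}\label{modes}
L_{-1}=x,\qquad L_k=x\cL^{k+1}+(k+1)a\cL^k\quad(k\geq0).
\end{equation}
Since $\partial=L_{-1}-b$, the submodules of $V_{a,b,C(\partial)}$ are the same as its $W_1$-submodules.

\begin{lem}\label{lem-codim}
Let $V=V_{a,b,C(\partial)}$. If $a=0$, then $V$ is reducible. If $a\neq0$, then $V$ has no proper submodule of finite codimension.
\end{lem}

\begin{proof}
If $a=0$, then every $L_k$ maps $V$ into $xV$, so $xV$ is a nonzero proper submodule.

Let $a\neq0$, and let $X$ be a submodule of finite codimension. The operator $\operatorname{ad}L_0$ has only finitely many eigenvalues on $\operatorname{End}_\C(V/X)$. Since $[L_0,L_k]=-kL_k$, some $L_k$ with $k\geq0$ vanishes on $V/X$. By \eqref{rel-d}, so do all $L_j$ with $j\leq k$, including $L_0$ and $L_{-1}$. Now \eqref{modes} gives
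\[
av=L_0v-L_{-1}(\cL v)\in X\qquad\text{for all }v\in V.
\]
Thus $X=V$.
\end{proof}

\section{Classification of generalized conformal modules of rank one over $Vir$}

In this section we find $L_{-1}$ and $L_0$ on a free module of rank one and show that they determine the action. We use repeatedly that a linear operator $T$ on $\C[\partial]$ commuting with $\partial$ is multiplication by the polynomial $T(1)$.

\begin{lem}\label{lem-first}
For any non-trivial generalized conformal module structure on $\C[\partial]$, there are $a,b\in\C$ and $q\in\C[\partial]$ such that, with $x=\partial+b$,
\[
L_{-1}=x,\qquad L_0=x\Bigl(\dd+q'\Bigr)+a.
\]
\end{lem}

\begin{proof}
By \eqref{rel-d}, $L_{-1}$ is a polynomial $p$. We have $p\neq0$, since otherwise $(k+2)L_k=[L_{k+1},L_{-1}]=0$ for every $k\geq-1$. By \eqref{rel-d} again, $L_0-p\dd$ commutes with $\partial$, so it is a polynomial $g$. The relation $[L_0,L_{-1}]=L_{-1}$ now reads $pp'=p$. Hence $p=\partial+b$ for some $b\in\C$. Dividing $g$ by $x=\partial+b$ and taking an antiderivative $q$ of the quotient, we obtain $g=xq'+a$.
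\end{proof}

\begin{thm}\label{thm-one}
The non-trivial generalized conformal module structures over $Vir$ on a free module $\C[\partial]v$ of rank one are precisely those given by
\begin{equation}\label{rank-one}
L_\lambda v=e^{q(\partial+\lambda)-q(\partial)}(\partial+a\lambda+b)v,\qquad a,b\in\C,\quad q\in\C[\partial].
\end{equation}
Such a module is irreducible if and only if $a\neq0$.
\end{thm}

\begin{proof}
Identify $v$ with $1\in\C[\partial]$. For $\cL=\dd+q'$ we have $\cL^k1=e^{-q}(e^q)^{(k)}$, so $e^{\lambda\cL}1=e^{q(\partial+\lambda)-q(\partial)}$ by Taylor's formula. Thus \eqref{rank-one} is the action of $V_{a,b,q'}$.

Given any non-trivial action, choose $a,b,q$ as in Lemma \ref{lem-first}, and let $\widetilde L_k$ be the operators of $V_{a,b,q'}$. Then $L_k=\widetilde L_k$ for $k=-1,0$. Suppose that $k\geq1$ and $L_{k-1}=\widetilde L_{k-1}$. By \eqref{rel-d}, $h=L_k-\widetilde L_k$ commutes with $\partial$, so it is a polynomial. The two actions have the same $L_0$, so \eqref{rel-W} gives
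\[
xh'=[L_0,h]=-kh.
\]
The eigenvalues of $x\frac{d}{dx}$ on $\C[x]=\C[\partial]$ are $0,1,2,\ldots$, and therefore $h=0$. By induction the two actions coincide.

A nonzero submodule is a nonzero ideal of $\C[\partial]$, so it has finite codimension. The last assertion therefore follows from Lemma \ref{lem-codim}.
\end{proof}

\begin{rmk}
That $L_{-1}$ and $L_0$ determine the action was observed in \cite[Remark 3.8]{WH}, as a consequence of an explicit recursion. The proof above shows that no recursion needs to be computed.

The classification for $W_1$ in \cite{HCL,WH} is the case $b=0$. Indeed, a $W_1$-module that is free of rank one over $\C[L_{-1}]$ satisfies \eqref{rel-d} with $\partial=L_{-1}$. It is therefore $\C[x]$ with the action \eqref{modes}, where $\cL=\frac{d}{dx}+q'(x)$.
\end{rmk}

\section{Irreducible generalized conformal modules of higher ranks over $Vir$}

We now prove the irreducibility criterion and then, independently of it, the existence of irreducible modules of every rank.

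Let $K=\C(\partial)$. The operator $\cL$ acts on $K^n$ and satisfies $\cL(fu)=f'u+f\cL u$ for $f\in K$ and $u\in K^n$. Hence a $K$-subspace $U$ is $\cL$-stable as soon as $\cL$ maps a spanning set of $U$ into $U$. We say that $\cL$ {\bf acts irreducibly} if $0$ and $K^n$ are the only $\cL$-stable $K$-subspaces.

\begin{thm}\label{thm-crit}
Let $a,b\in\C$, $C(\partial)\in\C[\partial]^{n\times n}$ and $V=V_{a,b,C(\partial)}$. The following conditions are equivalent:
\begin{enumerate}
\item $\cL$ acts irreducibly on $K^n$;
\item there are no $1\leq r<n$, $B\in K^{r\times r}$ and $0\neq Y\in K^{n\times r}$ with $Y'+C(\partial)Y=YB$;
\item every nonzero submodule of $V$ has rank $n$.
\end{enumerate}
The module $V$ is irreducible if and only if $a\neq0$ and these conditions hold.
\end{thm}

\begin{proof}
The nonzero proper subspaces of $K^n$ are the column spans of the nonzero matrices $Y\in K^{n\times r}$ with $1\leq r<n$. Such a span is $\cL$-stable exactly when $\cL Y=YB$ for some $B$. Thus (a) and (b) are equivalent.

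If $X$ is a nonzero submodule, then $\cL u=x^{-1}(L_0-a)u\in KX$ for all $u\in X$. So $KX$ is $\cL$-stable, and (a) implies (c). If $U$ is a nonzero $\cL$-stable subspace, then $U\cap V$ is a submodule by \eqref{modes}. Clearing denominators shows that its rank is $\dim_KU$. So (c) implies (a).

If $V$ is irreducible, then (c) holds, and $a\neq0$ by Lemma \ref{lem-codim}. Conversely, assume (c) and $a\neq0$, and let $X$ be a nonzero submodule. Then $V/X$ is a finitely generated torsion $\C[\partial]$-module, so it is finite-dimensional. Lemma \ref{lem-codim} gives $X=V$.
\end{proof}

The rank two criterion of \cite[Theorem 4.20]{WH} is a special case.

\begin{cor}
Let $C(\partial)=(c_{ij})\in\C[\partial]^{2\times2}$ and $a\neq0$. Then $V_{a,b,C(\partial)}$ is irreducible if and only if $c_{12}c_{21}\neq0$ and no $\gamma\in K$ satisfies
\[
\gamma'+(c_{11}-c_{22})\gamma-c_{21}\gamma^2+c_{12}=0.
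\]
\end{cor}

\begin{proof}
The line $K(1,0)^T$ is $\cL$-stable exactly when $c_{21}=0$. Any other line is $K(\gamma,1)^T$, and it is $\cL$-stable exactly when $\gamma'+c_{11}\gamma+c_{12}=\gamma(c_{21}\gamma+c_{22})$. If $c_{12}=0$, then $\gamma=0$ is a solution.
\end{proof}

\begin{thm}\label{thm-exist}
Let $n\geq1$ and $C(\partial)=\begin{pmatrix}0&\partial\\ I_{n-1}&0\end{pmatrix}$, read as $C(\partial)=\partial$ if $n=1$. Then $V_{a,b,C(\partial)}$ is irreducible for all $a\neq0$ and all $b$. In particular, $Vir$ has non-trivial irreducible generalized conformal modules of every finite rank $n\geq1$.
\end{thm}

\begin{proof}
Identify $\C[\partial]^n$ with $\C[z]$ by
\[
(f_1,\ldots,f_n)^T\longmapsto f_1(z^n)+zf_2(z^n)+\cdots+z^{n-1}f_n(z^n).
\]
Then $x$ is multiplication by $z^n+b$, the matrix $C(\partial)$ is multiplication by $z$, and $\dd$ lowers the degree in $z$. Hence $\cL$ raises the degree of every nonzero polynomial by exactly $1$. By \eqref{modes}, $L_k$ raises it by exactly $n+k+1$.

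Let $X$ be a submodule containing a nonzero polynomial $u$ of degree $d$. Then $X$ contains $L_{-1}u,L_0u,L_1u,\ldots$, whose degrees are $d+n,\,d+n+1,\,d+n+2,\ldots$. So $X$ has codimension at most $d+n$, and it is the whole module by Lemma \ref{lem-codim}.
\end{proof}

\begin{rmk}\label{rmk-LZ}
If one writes $t$ for $\cL$ and $-\frac{d}{dt}$ for $x$, then \eqref{modes} is the usual action of vector fields on tensor densities, applied to a module over the Weyl algebra. For this construction and its generalizations, see \cite{S,LZ,LL}.

L\"u and Zhao \cite[Theorem 9]{LZ} decide the irreducibility of the analogous modules over the Virasoro algebra. They recover multiplication by $t^k$ from quadratic elements of the enveloping algebra, and they treat the density parameters $0$ and $1$ by separate arguments. In our finite rank setting, Lemma \ref{lem-codim} covers all $a\neq0$ at once and needs no such elements.

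The matrix in Theorem \ref{thm-exist} corresponds to the operator $(\dd)^n-\partial$. Its irreducibility over $\C(\partial)$ is proved in \cite[Lemma 16]{LZ} by realizing the associated Weyl module on polynomials in one variable. Our identification with $\C[z]$ is a variant of that idea.
\end{rmk}

\end{document}
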